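\documentclass[11pt, a4paper]{amsart}
\usepackage{a4wide, amssymb, amsmath, amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\Ga}{{\mathbb G}_a}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\pia}{\pi_0^{\A^1}}
\newcommand{\Gsc}{G_{\rm sc}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Strong $\A^1$-invariance]{Strong $\A^1$-invariance of $\A^1$-connected components of algebraic groups over arbitrary fields and of reductive group schemes}
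\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the sheaf of $\A^1$-connected components of every algebraic group over every field is strongly $\A^1$-invariant, and that Nisnevich locally trivial torsors under such a group yield $\A^1$-fiber sequences. The field may be imperfect, and the group need not be reductive, affine, connected or smooth. We also compute the $\A^1$-connected components of a reductive group scheme over a regular base in terms of $R$-equivalence, and prove their strong $\A^1$-invariance when the base is, for instance, smooth over a Dedekind scheme.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In topology, the homotopy groups of a principal bundle, of its base and of its structure group fit into a long exact sequence. In the $\A^1$-homotopy theory of Morel and Voevodsky \cite{MV}, such a sequence is not automatic, because $\A^1$-localization does not preserve homotopy fibers. The first obstruction lies in the sheaf $\pia(G)$ of $\A^1$-connected components of the structure group $G$. This sheaf is $\A^1$-invariant by a theorem of Choudhury \cite{Choudhury}. What is needed is its \emph{strong} $\A^1$-invariance, which asks that its torsors be homotopy invariant too. Over a perfect field, Morel showed that this is also sufficient \cite[Theorem 6.50]{Morel}.

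Asok, Hoyois and Wendt \cite{AHW2, AHW3} proved strong $\A^1$-invariance of $\pia(G)$ for isotropic, semisimple, simply connected groups. Balwe, Hogadi and Sawant \cite[Theorem 1.1]{BHS} (see also the corrigendum \cite{BHS2}) proved it for reductive groups over a perfect field, and indicated how to pass to other algebraic groups over such a field. They expected their theorem on reductive groups to hold over any field. Our main result confirms this and removes the hypothesis on the group as well.

\begin{theorem}[Theorem \ref{thm main}]
\label{thm intro field}
Let $k$ be any field and let $G$ be a group scheme locally of finite type over $k$. Then $\pia(G)$ is strongly $\A^1$-invariant, and so is every other $\A^1$-invariant quotient group sheaf of $G$. Moreover, for every Nisnevich locally trivial $G$-torsor $\mathcal P \to \mathcal X$ of spaces over $k$,
\[
\mathcal P \to \mathcal X \to BG
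\]
is an $\A^1$-fiber sequence.
\end{theorem}

\begin{remark}
Over an imperfect field, the usual reduction to reductive groups is unavailable, because of wound unipotent groups, pseudo-reductive groups and pseudo-abelian varieties. Nisnevich local triviality cannot be weakened to \'etale local triviality: the Artin--Schreier cover $\A^1 \to \A^1$ is an $\A^1$-weak equivalence with fiber $\mathbb Z/p$.
\end{remark}

The proof has two ingredients. The first (Theorem \ref{thm criterion}) derives all the conclusions from a factorization property of sections of $G$ near a point of a relative affine line. It uses Gabber's presentation lemma, but none of Morel's theorems over perfect fields. The closest earlier result is due to Du \cite[Proposition 4.4, Theorem 4.5]{Du}, who also studies changes of trivialization on punctured neighborhoods. He proves that $\A^1$-invariant quotients of strongly $\A^1$-invariant sheaves over a perfect field are strongly $\A^1$-invariant, a statement that goes back to Choudhury and Hogadi. In our situation $G$ itself is usually not $\A^1$-invariant. The second ingredient (Theorem \ref{thm P1}) says that a torsor on the projective line over a henselian local ring is trivial on the affine line as soon as it is trivial at infinity. We deduce it by deformation theory from the classification of torsors on the projective line over a field by Bouthier, \v{C}esnavi\v{c}ius and Scavia \cite{BCS}.

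Our second result allows the group to vary over a base, possibly of mixed characteristic. For a reductive group scheme $G$, let $\rho: \Gsc \to G$ be the simply connected cover of its derived group. Let $\cR \subset \Gsc$ be the subsheaf of sections whose value at every point is $R$-equivalent to $1$.

\begin{theorem}[Theorem \ref{thm reductive}]
\label{thm intro base}
Let $G$ be a reductive group scheme over a regular noetherian scheme $S$ of finite dimension.
\begin{enumerate}
\item The sheaf $\pia(G)$ on $Sm_S$ equals $G/\rho(\cR)$ and is $\A^1$-invariant.
\item It is strongly $\A^1$-invariant if $S$ admits a regular morphism to a regular scheme of dimension at most $1$, or if the generic fibers of $G$ are quasi-split.
\end{enumerate}
\end{theorem}

Part (2) covers all reductive group schemes over a regular base containing a field, and over a base that is smooth over a Dedekind scheme. Some hypothesis on $S$ is necessary: over a cuspidal cubic, $\pia(\Gm) = \Gm$ is not strongly $\A^1$-invariant. We do not know whether (2) holds for all $G$ over every regular base, and we prove the assertion about fiber sequences only over fields.

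\subsection*{Notations and conventions}
Throughout, $k$ is a field and $S$ is a regular noetherian scheme of finite dimension. We write $Sm_S$ for the category of smooth separated $S$-schemes of finite type. Sheaves, their images and quotients, torsors and cohomology refer to the Nisnevich topology unless we say otherwise. Reductive groups have connected fibers.

A \emph{space} is an object of the $\infty$-category of Nisnevich sheaves of spaces on $Sm_S$, and a \emph{group space} is a group object in it. Sections of a space are considered up to homotopy. The $\A^1$-localization functor $L$ preserves finite products, so it takes group spaces to group spaces. For a sheaf of groups $G$, the map $G \to \pia(G) = \pi_0(LG)$ is an epimorphism \cite[\S 2, Corollary 3.22]{MV}.

An \emph{essentially smooth} scheme is a noetherian cofiltered limit of objects of $Sm_S$ with affine \'etale transition maps. Spaces are evaluated on such schemes by taking the colimit. Sections, torsors, Nisnevich covers and distinguished squares descend to a finite stage, and we use this without comment. We also use Hensel's lemma in the following form: points of a smooth quasi-separated algebraic space over a henselian local ring $R$ lift from any nonzero quotient of $R$ to $R$ \cite[Proposition 6.1.1]{Ces}.

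\section{Factorization and strong \texorpdfstring{$\A^1$}{A1}-invariance}
\label{section criterion}

This section introduces the factorization property and shows that it implies the conclusions of Theorem \ref{thm intro field}.

\begin{definition}[{\cite[Definition 1.7]{Morel}}]
A sheaf of groups $A$ on $Sm_S$ is \emph{$\A^1$-invariant} if $A(Y) \to A(\A^1_Y)$ is bijective for all $Y \in Sm_S$. It is \emph{strongly $\A^1$-invariant} if, in addition, the maps $H^1(Y,A) \to H^1(\A^1_Y,A)$ are bijective. A torsor on $\A^1_Y$ is \emph{constant} if it is pulled back from $Y$.
\end{definition}

\begin{lemma}
\label{lem local}
Let $H$ be an $\A^1$-local group space. For an $H$-torsor on $\A^1_Y$, being constant is a Nisnevich local condition on $Y$. The space $BH$ is $\A^1$-local if and only if all $H$-torsors on $\A^1_T$ are trivial, for all essentially smooth henselian local $T$.
\end{lemma}
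\begin{proof}
The map $BH \to (BH)^{\A^1}$ has connected source and is an equivalence on loop spaces. On each stalk it is therefore the inclusion of a connected component. Both assertions follow.
\end{proof}

\begin{definition}
A \emph{chart} $(T,X,Z)$ consists of an essentially smooth henselian local scheme $T$, the henselization $X$ of $\A^1_T$ at a closed point $x$ of the closed fiber, and a closed subscheme $Z \subset X$ that does not contain the generic point $\xi$ of the closed fiber of $X \to T$.

Let $0 \le d \le \infty$. A group space $H$ satisfies $(F_d)$ if, for every chart with $\dim T \le d$, every $h \in H(X \setminus Z)$ can be written as
\[
h = h_1h_2 \qquad \text{with } h_1 \in H(\A^1_T \setminus Z) \text{ and } h_2 \in H(X).
\]
We write $(F)$ for $(F_\infty)$.
\end{definition}

\begin{remark}
\label{rem chart}
Let us explain the notation $\A^1_T \setminus Z$. If $Z$ is nonempty, it is the henselization at $x$ of a $T$-scheme that is quasi-finite at $x$. Since $T$ is henselian, $Z$ is finite over $T$. By Nakayama's lemma, $Z \to \A^1_T$ is a closed immersion. Since $Z$ is henselian, it is its own inverse image in $X$. Thus $X$ is a limit of Nisnevich neighborhoods of $Z$ in $\A^1_T$. Consequently, for any closed $C \subset Z$, sections of a space on $\A^1_T \setminus Z$ and on $X \setminus C$ that agree on $X \setminus Z$ glue to a section on $\A^1_T \setminus C$.

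As $Z$ has at most one closed point, one of the sections $0,1$ of $\A^1_T$ misses $Z$. Note also that every local closed subscheme of $\A^1_T$ that is finite over $T$ gives a chart.
\end{remark}

For the rest of this section, $S = \Spec k$. We recall Gabber's presentation lemma (\cite[Theorem 3.1.1]{CTHK} for infinite fields, \cite{HK} for finite fields). Let $Y \in Sm_k$ be irreducible of dimension $n$, let $Z \subsetneq Y$ be closed and let $y \in Z$. After shrinking $Y$ around $y$, there are an open $V \subset \A^{n-1}_k$ and an \'etale map $\phi: Y \to \A^1_V$ such that $Z$ is finite over $V$, $\phi|_Z$ is a closed immersion and $\phi^{-1}\phi(Z) = Z$. In particular, if $X = \Spec \cO^h_{Y,y}$, then every nonempty closed $Z \subsetneq X$ is part of a chart $(T,X,Z)$, and $\dim T = \dim X - 1$.

The next lemma is due to Morel and Choudhury \cite{Morel, Choudhury}. We recall the proof to make it clear that $k$ is arbitrary.

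\begin{lemma}
\label{lem generic}
Let $H$ be an $\A^1$-local group space with sheaf of components $A$. Let $Y$ be irreducible and essentially smooth, with function field $K$.
\begin{enumerate}
\item If $Y$ is local, a section of $H$ on $Y$ that is trivial over $K$ is trivial.
\item The map $A(Y) \to A(K)$ is injective, and $A$ is $\A^1$-invariant.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), spread the section out to a smooth scheme on which it is trivial outside a proper closed subset $Z$. We may assume that $Z$ contains the point in question, and we apply Gabber's lemma. Gluing with the trivial section on $\P^1_V \setminus Z$ gives a section on $\P^1_V$ that is trivial at $\infty$. By $\A^1$-locality it is trivial on $\P^1_V \setminus 0$, hence at $1$, hence on $\A^1_V$. This proves (1).

The injectivity in (2) follows by applying (1) to henselizations. A section of $A$ on $\A^1_K$ lifts to $H$, since $H \to A$ has connected fibers and the Nisnevich site of a curve has homotopy dimension at most $1$. Such a section is therefore constant. So a section of $A$ on $\A^1_Y$ agrees with its value at $0$ generically, hence everywhere.
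\end{proof}

\begin{proposition}
\label{prop constant}
Let $H$ be an $\A^1$-local group space satisfying $(F_d)$. If $Y$ is essentially smooth of dimension at most $d$, then every $H$-torsor $E$ on $\A^1_Y$ is constant.
\end{proposition}
\begin{proof}
First suppose that $E$ has a section $s$ outside a closed subscheme $Z$ that is finite over $Y$. By Lemma \ref{lem local}, we may assume that $Y$ is henselian local. Then $Z = Z_1 \sqcup \dots \sqcup Z_r$ with each $Z_i$ local. Consider the chart $(Y,X,Z_1)$ and choose a section $s'$ of $E$ on $X$. By $(F_d)$ we have $s' = sh_1h_2$ on $X \setminus Z_1$, with $h_1 \in H(\A^1_Y \setminus Z_1)$ and $h_2 \in H(X)$. The sections $sh_1$ and $s'h_2^{-1}$ glue to a section outside $Z_2 \sqcup \dots \sqcup Z_r$. By induction on $r$, the torsor $E$ is trivial.

In general we use induction on $\dim Y$. The first paragraph covers $\dim Y = 0$, because torsors are generically trivial. For the inductive step, Lemma \ref{lem local} lets us assume that $Y$ is the henselization of a smooth scheme at a point. By the case of dimension $0$, the torsor $E$ is trivial on $\A^1 \times (Y \setminus Z)$ for some closed $Z \subsetneq Y$, which we may take to be nonempty. Choose a chart $(T,Y,Z)$, and glue $E$ with the trivial torsor on $\A^1 \times (\A^1_T \setminus Z)$. We get a torsor $E'$ on $\A^1 \times \A^1_T$ that pulls back to $E$ and is trivial outside $\A^1 \times Z$.

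Now $\A^1 \times Z$ is finite over $\A^1 \times T$, which has dimension $\dim Y \le d$. By the first paragraph, applied to the second affine coordinate, $E'$ is pulled back from a torsor on $\A^1 \times T$. That torsor is trivial by the induction hypothesis, since $T$ is henselian local and $\dim T < \dim Y$. Hence $E$ is trivial.
\end{proof}

\begin{lemma}
\label{lem quotient}
Let $G$ be a sheaf of groups satisfying $(F)$, and let $G \to A$, $g \mapsto [g]$, be an epimorphism onto an $\A^1$-invariant sheaf of groups.
\begin{enumerate}
\item The sheaf $A$ satisfies $(F_1)$.
\item If $Y \in Sm_k$ and $C \subset Y$ is closed of codimension at least $2$, then $A(Y) = A(Y \setminus C)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem generic}, sections of $A$ are determined at generic points.

(1) We first show that $G(O) \to A(O)$ is surjective for every essentially smooth local ring $O$ of dimension at most $1$. This is clear for fields. Passing to a limit, we may assume that $O$ is the local ring of a smooth scheme at a point of codimension $1$. Let $K$ and $K^h$ be the fraction fields of $O$ and $O^h$. Gabber's lemma gives a field $F$ and a map $\Spec O \to \A^1_F$ that identifies $O^h$ with the henselization of $\A^1_F$ at a closed point $z$.

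Let $a \in A(O)$ and lift $a|_K$ to $g \in G(K)$. Over $K^h$, write $g = g_1g_2$ with $g_1 \in G(\A^1_F \setminus z)$ and $g_2 \in G(O^h)$. Then $g_1^{-1}g \in G(K)$ and $g_2$ glue to an element $g' \in G(O)$. Also, $[g_1]$ and $a[g_2]^{-1}$ glue to an element of $A(\A^1_F) = A(F)$, which lifts to some $c \in G(F)$. We have $a = [cg']$ over $K$, and hence over $O$.

Now let $(T,X,Z)$ be a chart with $\dim T \le 1$, and let $a \in A(X \setminus Z)$. The ring $\cO_{X,\xi}$ has dimension at most $1$. So $a$ lifts to some $g \in G(X \setminus Z')$, where $Z' \supset Z$ is closed and $\xi \notin Z'$. Write $g = g_1g_2$ in the chart $(T,X,Z')$. By Remark \ref{rem chart}, the sections $[g_1]$ and $a[g_2]^{-1}$ glue to $a_1 \in A(\A^1_T \setminus Z)$. Then $a = a_1[g_2]$, as required.

(2) We may replace $Y$ by its henselization $X$ at a point of $C$. Let $a \in A(X \setminus C)$. It lifts to $g \in G(X \setminus Z)$ for some closed $Z$ with $C \subset Z \subsetneq X$. Only now choose a chart $(T,X,Z)$, and write $g = g_1g_2$. Gluing with $a[g_2]^{-1}$ extends $[g_1]$ to $\A^1_T \setminus C$. As $C$ is finite over $T$ and $\dim C < \dim T$, this open set contains the generic fiber of $\A^1_T \to T$. So $[g_1]$ is constant on that fiber. Choose a section $e \in \{0,1\}$ missing $Z$. Then $[g_1(e)g_2] \in A(X)$ agrees with $a$ at the generic point, and therefore extends $a$.
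\end{proof}

\begin{theorem}
\label{thm criterion}
Let $k$ be any field and let $G$ be a sheaf of groups on $Sm_k$ satisfying $(F)$.
\begin{enumerate}
\item Every $\A^1$-invariant quotient group sheaf of $G$, and in particular $\pia(G)$, is strongly $\A^1$-invariant.
\item The space $B(LG)$ is $\A^1$-local, and $L(BG) \simeq B(LG)$.
\item For every $G$-torsor $\mathcal P \to \mathcal X$, the sequence $L\mathcal P \to L\mathcal X \to L(BG)$ is a fiber sequence.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) Let $A$ be such a quotient and let $E$ be an $A$-torsor on $\A^1_Y$, with $Y \in Sm_k$. By Lemma \ref{lem quotient}(1) and Proposition \ref{prop constant}, the torsor $E$ is constant over every local ring of $Y$ of dimension at most $1$. By Lemma \ref{lem local}, it is constant over $Y \setminus C$ for some closed $C$ of codimension at least $2$. Let $E_0$ be the pullback to $\A^1_Y$ of $E|_{0 \times Y}$. The sheaf $\underline{\rm Isom}(E_0,E)$ has a section on $\A^1_{Y \setminus C}$ and is locally isomorphic to $A$. By Lemma \ref{lem quotient}(2), this section extends to $\A^1_Y$, so $E$ is constant. This applies to $A = \pia(G)$ by Lemma \ref{lem generic}(2).

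(2) Put $H = LG$ and let $H^0$ be the fiber of $H \to \pia(G)$. It is a connected $\A^1$-local group space. We claim that it satisfies $(F)$. Let $(T,X,Z)$ be a chart and let $h \in H^0(X \setminus Z)$. Since $H^0$ is connected, $h$ is generically trivial. By Lemma \ref{lem generic}(1), it is trivial over $\cO_{X,\xi}$. So it is trivial on $X \setminus Z'$ for some chart $(T,X,Z')$ with $Z' \supset Z$. Gluing $h$ with the trivial section on $\A^1_T \setminus Z'$ shows that $h$ comes from $H^0(\A^1_T \setminus Z)$. This proves the claim.

Let $T$ be essentially smooth and henselian local. By (1), every $H$-torsor on $\A^1_T$ is induced from an $H^0$-torsor, and the latter is trivial by Proposition \ref{prop constant}. So $BH$ is $\A^1$-local by Lemma \ref{lem local}. The map $BG \to BH$ is a colimit of the $\A^1$-weak equivalences $G^n \to H^n$, whence $L(BG) \simeq BH$.

(3) The group $H$ acts on $L\mathcal P$. Let $\mathcal Y$ be the homotopy quotient, so that $L\mathcal P \to \mathcal Y \to BH$ is a fiber sequence. The map $\mathcal X \to \mathcal Y$ is a colimit of the $\A^1$-weak equivalences $\mathcal P \times G^n \to L\mathcal P \times H^n$. It remains to see that $\mathcal Y$ is $\A^1$-local. The map $\mathcal Y \to \mathcal Y^{\A^1}$ lies over $BH \simeq (BH)^{\A^1}$. On the fibers over the base point, it is the equivalence $L\mathcal P \to (L\mathcal P)^{\A^1}$. Since $BH$ is connected, it is an equivalence.
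\end{proof}

\section{Algebraic groups over an arbitrary field}
\label{section field}

We now verify $(F)$ for algebraic groups and for reductive group schemes. In this section, torsors are \'etale torsors, and quotients by group schemes are formed as algebraic spaces.

\subsection{Torsors on the projective line over a field}

Let $G$ be a smooth affine group scheme over a noetherian local ring $R$, and let a cocharacter $\lambda$ act on $G$ by conjugation. The points that are contracted to the identity form a smooth closed subgroup $U_G(\lambda)$. Its formation commutes with base change, and its Lie algebra is the part of $\Lie G$ of positive weight. Over a field, a surjection of smooth connected affine groups induces a surjection on these subgroups \cite[Proposition 2.1.8, Corollary 2.1.9]{CGP}.

\begin{lemma}
\label{lem contracted}
The scheme $U = U_G(\lambda)$ is an affine space with coordinates $x_1, \dots, x_m$ of positive weights, such that $x_i(uv) - x_i(u) - x_i(v)$ is a polynomial in the $x_j(u), x_j(v)$ with $j<i$. In particular, $U$-torsors over affine $R$-schemes are trivial.
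\end{lemma}
\begin{proof}
The ring $\cO(U)$ is nonnegatively graded, and its augmentation ideal $I$ is the part of positive degree. Lift a homogeneous basis of the free module $I/I^2$ to homogeneous elements $x_1, \dots, x_m$, ordered by degree. They generate $\cO(U)$ by the graded Nakayama lemma, and they are algebraically independent by smoothness. The comultiplication $\Delta$ is graded, and $\Delta(x_i) - x_i \otimes 1 - 1 \otimes x_i \in I \otimes I$. This gives the first assertion. It follows that $U$ is an iterated extension of copies of $\Ga$, which gives the second.
\end{proof}

A smooth connected group $G$ over a field $\kappa$ has a largest smooth connected affine subgroup $G^{\rm lin}$, and it is normal. The quotient $G/G^{\rm lin}$ is a pseudo-abelian variety. As such, it is commutative and is an extension of a unipotent group by an abelian variety \cite[Theorem 2.1]{Totaro}. Let $\cL$ denote the $\Gm$-torsor on $\P^1$ for which the character of weight $n$ gives the line bundle $\cO(-n)$. We use the following part of \cite[Theorem 1.3.1]{BCS}.

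\begin{theorem}[Bouthier--\v{C}esnavi\v{c}ius--Scavia]
\label{thm BCS}
Let $G$ be a smooth connected group over a field $\kappa$ such that $G^{\rm lin}$ has no nontrivial split unipotent normal subgroup. Then every $G$-torsor on $\P^1_\kappa$ that is trivial at some $\kappa$-point is induced from $\cL$ by a cocharacter of $G$.
\end{theorem}

Given a cocharacter $\lambda$ of $G$ and a smooth closed subgroup $U$ normalized by $\lambda$, we regard $U \rtimes \Gm$ as a closed subgroup of $G \times \Gm$ via $(u,c) \mapsto (u\lambda(c),c)$. We say that a $G$-torsor $E$ on $\P^1$ \emph{reduces to $(U,\lambda)$} if the $(G \times \Gm)$-torsor $E \times_{\P^1} \cL$ reduces to this subgroup.

\begin{lemma}
\label{lem reduction}
Let $G$ be any smooth connected group over a field $\kappa$, and let $E$ be a $G$-torsor on $\P^1_\kappa$ that is trivial at $\infty$. Then $E$ reduces to $(U,\lambda)$ for some cocharacter $\lambda$ and some smooth unipotent subgroup $U$ contracted by $\lambda$.
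\end{lemma}
\begin{proof}
Let $V$ be the largest split unipotent normal subgroup of $G^{\rm lin}$. Its formation commutes with separable extensions, so it is normal in $G$. By Theorem \ref{thm BCS}, the torsor $E/V$ is induced from $\cL$ by a cocharacter of $G/V$. The group $G \times_{G/V} \Gm$ is an extension of $\Gm$ by $V$, and a maximal torus splits this extension. Hence $E$ reduces to $(V,\lambda)$ for some $\lambda$.

For a split unipotent group $V$ with an action of $\Gm$, write $V_{>0}$ for the contracted subgroup. It suffices to show that every $(V \rtimes \Gm)$-torsor on $\P^1_\kappa$ inducing $\cL$ reduces to $V_{>0} \rtimes \Gm$. We use induction on $\dim V$, and may assume $V \ne 1$.

There is a central $\Gm$-stable subgroup $N \simeq \Ga$ in $V$. To find it, take the last nontrivial term of the descending central series. In characteristic $p$, pass further to its last nontrivial image under multiplication by a power of $p$. The resulting group $V'$ is generated by images of affine spaces through the identity. So it is split, and hence is a vector group \cite[B.3.2, B.3.4, B.1.12]{CGP}. It is the product of its fixed subgroup and a linear representation of $\Gm$; in characteristic $p$ this is \cite[Theorem B.4.3]{CGP}. If this representation is nonzero, let $N$ be a weight line in it. Otherwise let $N$ be any copy of $\Ga$ in $V'$.

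By the induction hypothesis for $V/N$, our torsor reduces to $NV_{>0} \rtimes \Gm$. Let $n$ be the weight of $N$. If $n>0$, then $N \subset V_{>0}$ and we are done. If $n \le 0$, then $NV_{>0} = N \times V_{>0}$, and the reductions to $V_{>0} \rtimes \Gm$ are the sections of a torsor under $\cO(-n)$. A section exists because $H^1(\P^1_\kappa, \cO(-n)) = 0$.
\end{proof}

\subsection{Torsors on the projective line over a henselian ring}

Let $R$ be a noetherian henselian local ring with residue field $\kappa$. When $\kappa$ is inseparable over the field of definition of $G$, the subgroup $V$ in the last proof need not lift to $R$. The point of Lemma \ref{lem reduction} is that it only requires us to lift $\lambda$.

\begin{lemma}
\label{lem lift}
Let $Y \to \P^1_R$ be a smooth separated algebraic space of finite type. A section $\sigma$ over $\P^1_\kappa$ with $H^1(\P^1_\kappa, \sigma^*T_{Y/\P^1_R}) = 0$ lifts to a section over $\P^1_R$.
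\end{lemma}
\begin{proof}
The functor of sections is open in the Hilbert functor of $Y$. It is therefore a separated algebraic space locally of finite presentation over $R$ \cite[\S 6]{Artin}. The given cohomology group is an obstruction space at $\sigma$, so this algebraic space is smooth at $\sigma$. Now apply Hensel's lemma.
\end{proof}

The following may be compared with \cite[Theorem 1.5.1]{BCS}, which gives triviality along the zero section over any semilocal $k$-algebra.

\begin{theorem}
\label{thm P1}
Let $G$ be a reductive $R$-group scheme, or the base change of a smooth connected group $G_0$ over a subfield of $R$. Let $E$ be a $G$-torsor on $\P^1_R$ that is trivial at $\infty$. Then $E$ is trivial on $\A^1_R$.
\end{theorem}
\begin{proof}
Put $G' = G$ in the first case and $G' = (G_0^{\rm lin})_R$ in the second. Apply Lemma \ref{lem reduction} to $E_\kappa$. The group $(G/G')_\kappa$ has no nontrivial cocharacters. So the cocharacter $\lambda$ lies in $G'_\kappa$ and acts trivially on $(G/G')_\kappa$, and any subgroup contracted by $\lambda$ lies in $G'_\kappa$ too. The scheme of cocharacters of the smooth affine group $G'$ is smooth \cite[Expos\'e XI, 4.2]{SGA3}, so we may lift $\lambda$ to $R$. Put $U = U_{G'}(\lambda)$ and $B = U \rtimes \Gm$. Then $E_\kappa$ reduces to $(U_\kappa,\lambda)$. In other words,
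\[
Y = (E \times_{\P^1_R} \cL)/B
\]
has a section $\sigma$ over $\P^1_\kappa$.

The bundle $\sigma^*T_{Y/\P^1_R}$ is associated with the representation $\Lie(G \times \Gm)_\kappa/\Lie B_\kappa$ of $B_\kappa$. Since $U_\kappa$ is unipotent, this representation has a filtration by characters of $\Gm$. Their weights are those of $\Lie G_\kappa/\Lie U_\kappa$, so they are at most $0$. Thus $\sigma^*T_{Y/\P^1_R}$ is an iterated extension of line bundles of nonnegative degree. By Lemma \ref{lem lift}, the torsor $E$ reduces to $(U,\lambda)$ over $R$. As $\cL$ is trivial on $\A^1_R$, the restriction of $E$ to $\A^1_R$ is induced from a $U$-torsor. It is trivial by Lemma \ref{lem contracted}.
\end{proof}

\begin{corollary}
\label{cor F}
Group schemes locally of finite type over $k$ satisfy $(F)$ on $Sm_k$. Reductive $S$-group schemes satisfy $(F)$ on $Sm_S$.
\end{corollary}
\begin{proof}
In the first case, $G$ and its largest smooth closed subgroup define the same sheaf on $Sm_k$ \cite[Lemma C.4.1]{CGP}. So we may assume that $G$ is smooth. Let $(T,X,Z)$ be a chart and let $g \in G(X \setminus Z)$. By gluing, we obtain a $G$-torsor $E$ on $\P^1_T$, with sections $s$ on $\P^1_T \setminus Z$ and $s'$ on $X$, such that $s' = sg$.

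In the first case, $G/G^0$ is a disjoint union of finite \'etale $k$-schemes, and in the second it is trivial. Since $X$ is normal and irreducible, the image of $g$ in $G/G^0$ extends to $X$. Hence the image of $s$ in $E/G^0$ extends to $\P^1_T$. Its inverse image in $E$ is a $G^0$-torsor that is trivial at $\infty$. By Theorem \ref{thm P1}, $E$ has a section $s''$ on $\A^1_T$. Writing $s'' = sg_1$ and $s' = s''g_2$, we get $g = g_1g_2$.
\end{proof}

\begin{theorem}
\label{thm main}
Let $G$ be a group scheme locally of finite type over a field $k$. Then $\pia(G)$, and every $\A^1$-invariant quotient group sheaf of $G$, is strongly $\A^1$-invariant. We have $L(BG) \simeq B(LG)$, and every Nisnevich locally trivial $G$-torsor $\mathcal P \to \mathcal X$ gives an $\A^1$-fiber sequence $\mathcal P \to \mathcal X \to BG$.
\end{theorem}
\begin{proof}
Combine Corollary \ref{cor F} and Theorem \ref{thm criterion}.
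\end{proof}

\section{Semisimple, simply connected group schemes over a regular base}
\label{section sc}

Throughout this section, $G$ is a semisimple, simply connected $S$-group scheme. We compute $\pia(G)$, and show that it is birational under the hypotheses of Theorem \ref{thm intro base}(2).

For a field $K$ over $S$, let $RG(K)$ be the normal subgroup of $G(K)$ consisting of the values $\gamma(1)$ of the rational maps $\gamma: \P^1_K \dashrightarrow G_K$ that are defined at $0,1$ and satisfy $\gamma(0)=1$. The quotient is $G(K)/R$. Let $G(K)^+$ be the subgroup generated by the $K$-points of the unipotent radicals of parabolic subgroups. We use two known facts about a discrete valuation ring $O$ over $S$, with fraction field $K$ and residue field $\kappa$.
\begin{itemize}
\item[(Sp)] Reduction maps $G(O) \cap RG(K)$ into $RG(\kappa)$ \cite[Theorem A.10]{CTHHKPS}.
\item[(Un)] If $O$ is henselian, then $G(K) = G(K)^+\, G(O)$.
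\end{itemize}
For (Un), one writes $G_O$ as a product of Weil restrictions of absolutely almost simple groups. The isotropic factors are covered by \cite[Lemme 4.5]{Gille} and the anisotropic ones by \cite[Proposition A.3]{CTHHKPS}.

\subsection{\texorpdfstring{$\A^1$}{A1}-connected components and \texorpdfstring{$R$}{R}-equivalence}

Define a normal subsheaf of $G$ by
\[
\cR(Y) = \{ g \in G(Y) : g(y) \in RG(\kappa(y)) \text{ for all } y \in Y \},
\]
and put $W = G/\cR$. Let $Y \in Sm_S$ be irreducible with function field $K$. Applying (Sp) successively along a regular system of parameters at each point gives
\begin{equation}
\label{eq generic}
\cR(Y) = G(Y) \cap RG(K).
\end{equation}
This equality passes to essentially smooth $Y$. Applied to henselizations, it shows that $W(Y) \to W(K) = G(K)/R$ is injective.

The next proof combines the gluing of homotopies in \cite{BS} and \cite{BHS} with the modification of torsors on $\P^1$ by unipotent loops, as in \cite{FP}.

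\begin{proposition}
\label{prop rigid}
Let $R$ be an essentially smooth henselian local ring over $S$ with residue field $\kappa$. If the reduction $\bar g$ of $g \in G(R)$ lies in $RG(\kappa)$, then $g$ is trivial in $\pia(G)(R)$.
\end{proposition}
\begin{proof}
We begin with a construction. Let $R \to B$ be a local map to a noetherian henselian local ring with the same residue field. Let $\Sigma$ be a finite set of closed points of $\P^1_\kappa \setminus \{0,1\}$. For $z \in \Sigma$, choose a relative effective divisor $Z_z \subset \P^1_B$ lifting $z$ and an element $e_z \in G(X_z \setminus Z_z)$, where $X_z$ is the henselization of $\P^1_B$ at $z$. The elements
\begin{equation}
\label{eq gamma}
\gamma \in G\Big(\P^1_B \setminus \bigcup_z Z_z\Big) \quad \text{such that} \quad e_z^{-1}\gamma \in G(X_z) \text{ for all } z \in \Sigma
\end{equation}
are the sections of a $G$-torsor on $\P^1_B$. Along a section over $\P^1_\kappa$, the relative tangent bundle of this torsor is trivial. So by Lemma \ref{lem lift}, any solution of \eqref{eq gamma} over $\kappa$ lifts to $B$.

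Suppose that $B=R$ and that each $e_z$ is joined to $1$ by a morphism $\A^1 \times (X_z \setminus Z_z) \to G$. Then $\gamma$ and $e_z^{-1}\gamma$ agree on $X_z \setminus Z_z$ as sections of $LG$. These sections therefore glue to a section of $LG$ on $\P^1_R$. It follows that $\gamma(0)^{-1}\gamma(1)$ is trivial in $\pia(G)(R)$.

\emph{Step 1: reduction to the case $\bar g = 1$.} Choose $\Sigma$ and $\bar\gamma \in G(\P^1_\kappa \setminus \Sigma)$ with $\bar\gamma(0) = 1$ and $\bar\gamma(1) = \bar g$, and take $B=R$. Let $O_z$ be the henselization of $\P^1_\kappa$ at $z$ and let $K_z$ be its fraction field. By (Un), there is $\bar e_z \in G(K_z)^+$ with $\bar e_z^{-1}\bar\gamma \in G(O_z)$. The scheme of parabolic subgroups is smooth and proper. So each parabolic subgroup over $K_z$ extends to $O_z$ and lifts to $X_z$, where its unipotent radical is an affine space. Also, $\Spec K_z$ is a closed subscheme of the affine scheme $X_z \setminus Z_z$. Hence $\bar e_z$ lifts to a product $e_z$ of sections of unipotent radicals, and such a product is joined to $1$ by an affine line. The construction gives an element $\gamma(0)^{-1}\gamma(1)$ that reduces to $\bar g$ and is trivial in $\pia(G)(R)$. Dividing $g$ by it, we may assume $\bar g = 1$.

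\emph{Step 2: the case $\bar g = 1$.} Choose a finite separable extension $\kappa' = \kappa(\bar a)$ splitting $G_\kappa$, with $\bar a \ne 0,1$. Lift the minimal polynomial of $\bar a$ to a monic $f \in R[t]$. Put $R' = R[t]/(f)$, and let $a \in R'$ be the class of $t$. Then $G_{R'}$ is split. Since $G$ is simply connected, the coroots span the Lie algebra of a split maximal torus. Hence $\Lie G_{\kappa'}$ is spanned by the root vectors $X_\alpha$ and their conjugates ${\rm Ad}(u_{-\alpha}(1))X_\alpha$. We can therefore choose homomorphisms $u_1, \dots, u_N: \Ga \to G_{R'}$ whose derivatives $\theta_1, \dots, \theta_N$ span $\Lie G_{\kappa'}$ as a $\kappa$-vector space.

Let $B$ be the henselization of $R[v_1, \dots, v_N]$ at the origin of the closed fiber. Take $\Sigma = \{z\}$ and $Z_z = \{f=0\}$. By Hensel's lemma, $X_z$ is an $R'$-scheme in which $Z_z$ is defined by $t-a$. Put
\[
e_z = \prod_{i=1}^N u_i\Big(\frac{v_i}{t-a}\Big).
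\]
Lift the solution $1$ of \eqref{eq gamma} over $\kappa$ to a solution $\gamma$ over $B$, and let $\varphi = \gamma(0)^{-1}\gamma(1) \in G(B)$.

The derivative of $\gamma$ with respect to $v_i$ at the closed point of $B$ is a rational function on $\P^1_\kappa$ with values in $\Lie G_\kappa$. It is regular outside $z$ and has polar part $\theta_i/(t-\bar a)$ at $z$. Up to a constant, it thus equals $\Tr_{\kappa'/\kappa}(\theta_i/(t-\bar a))$. Hence, at the closed point,
\[
\frac{\partial \varphi}{\partial v_i} = \Tr_{\kappa'/\kappa}\Big(\frac{\theta_i}{\bar a(1-\bar a)}\Big).
\]
These vectors span $\Lie G_\kappa$. So $\varphi$ comes from a smooth morphism to $G_R$, defined on an \'etale neighborhood of the origin of the closed fiber of $\A^N_R$, that sends this point to $1$. By Hensel's lemma, there is an $R$-algebra map $B \to R$ that carries $\varphi$ to $g$. Specialize $\gamma$ and $e_z$ along this map. Scaling the $v_i$ joins $e_z$ to $1$, so $g = \gamma(0)^{-1}\gamma(1)$ is trivial in $\pia(G)(R)$.
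\end{proof}

\begin{corollary}
\label{cor W}
The sheaf $W$ is $\A^1$-invariant, and $\pia(G) = W$.
\end{corollary}
\begin{proof}
Let $Y \in Sm_S$ be irreducible with function field $K$. Let $w \in W(\A^1_Y)$ be represented generically by $\gamma(t) \in G(K(t))$. The curve $s \mapsto \gamma(t_1 + s(t_2-t_1))$ shows that $\gamma(t_1)$ and $\gamma(t_2)$ are $R$-equivalent over $K(t_1,t_2)$. So the two pullbacks of $w$ to $\A^2_Y$ agree generically, and hence everywhere. Setting $t_2=0$ shows that $w$ is constant.

It follows that $G \to W$ factors through the epimorphism $G \to \pia(G)$. Conversely, $\cR$ maps trivially to $\pia(G)$ by Proposition \ref{prop rigid}.
\end{proof}

\subsection{Birationality}

The first lemma uses an approximation argument from the work of Harder and Nisnevich on torsors over Dedekind rings; see \cite{Guo}.

\begin{lemma}
\label{lem dvr}
If $O$ is any discrete valuation ring over $S$ with fraction field $K$, then $G(K) = RG(K)\, G(O)$.
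\end{lemma}
\begin{proof}
Let $\Gamma$ be the closure of $RG(K)$ in $G(\widehat K)$. We claim that $\lambda(c) \in \Gamma$ for every cocharacter $\lambda$ of $G_{\widehat K}$ and every $c \in \widehat K^\times$.

The variety of maximal tori of $G_K$ is smooth and rational \cite[Expos\'e XIV, 6.1]{SGA3}, so its $K$-points are dense in its $\widehat K$-points. The orbit maps from $G$ to this variety are smooth, hence open on $\widehat K$-points. So after conjugating $\lambda$ by an element arbitrarily close to $1$, it lies in a maximal torus $M$ defined over $K$. As $\Gamma$ is closed, it suffices to treat such $\lambda$. It is defined over a finite separable extension $K' \subset \widehat K$ of $K$. Consider the homomorphism
\[
{\rm Res}_{K'/K}\,\Gm \xrightarrow{\ \lambda\ } {\rm Res}_{K'/K}\, M_{K'} \xrightarrow{\rm norm} M.
\]
The field $\widehat K$ is a factor of $K' \otimes_K \widehat K$, and $\lambda(c)$ is the image of $(c,1,\dots,1)$. Since ${\rm Res}_{K'/K}\,\Gm$ is open in an affine space, its $K$-points are dense in its $\widehat K$-points and map into $RG(K)$. This proves the claim.

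Let $c$ be a uniformizer. In the coordinates of Lemma \ref{lem contracted}, the self-map $u \mapsto u\lambda(c)u^{-1}\lambda(c)^{-1}$ of $U_G(\lambda)(\widehat K)$ is triangular, with diagonal entries $1-c^n \ne 0$. It is therefore bijective, and the claim gives $U_G(\lambda)(\widehat K) \subset \Gamma$. Thus $G(\widehat K)^+ \subset \Gamma$. By (Un) and the openness of $G(\widehat O)$, we obtain $G(\widehat K) = RG(K)\, G(\widehat O)$. The lemma follows because $G(K) \cap G(\widehat O) = G(O)$.
\end{proof}

A sheaf is \emph{birational} if its sections on every irreducible $Y \in Sm_S$ coincide with its sections at the generic point. Over a perfect field, birationality of $\pia(G)$ is proved in \cite[Section 4]{BHS}. The equality \eqref{eq surjective} below follows from \cite[Theorem 8.14]{GS} when $R$ contains a field; for discrete valuation rings see also \cite[Theorem 2.4]{Ces2}. Our argument uses Quillen's trick in the relative form of Gillet and Levine \cite{GL}.

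\begin{theorem}
\label{thm birational}
Suppose that $S$ admits a regular morphism to a regular scheme of dimension at most $1$, or that the generic fibers of $G$ are quasi-split. Then $W = \pia(G)$ is birational, and every $W$-torsor on an essentially smooth $S$-scheme is trivial.
\end{theorem}
\begin{proof}
If $G_K$ is quasi-split, then $G(K)$ is generated by the points of two opposite unipotent radicals and of a quasi-trivial torus, so $G(K)/R = 1$. In the second case, $W$ is therefore trivial by \eqref{eq generic}.

Consider the first case. Let $R$ be the henselization of a smooth $S$-scheme at a point, let $K$ be its fraction field, and put $T = \Spec R$. We claim that
\begin{equation}
\label{eq surjective}
G(K) = RG(K)\, G(R).
\end{equation}
By hypothesis, there is a regular local homomorphism $\Lambda \to R$, where $\Lambda$ is a field or a discrete valuation ring. Let $\pi$ generate the maximal ideal of $\Lambda$. Then $\pi R$ is a prime ideal of height at most $1$. Let $g \in G(K)$. By Lemma \ref{lem dvr}, we may assume that $g \in G(R[1/f])$ with $f \notin \pi R$. We may also assume that $f$ is not a unit.

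By Popescu's theorem \cite[Tag 07GC]{Stacks}, the data $G_T$, $f$ and $g$ descend along a map $T \to Y$ to a smooth affine $\Lambda$-scheme $Y$. Shrink $Y$ so that its closed fiber is irreducible and there is an \'etale map $Y \to \A^n_\Lambda$. The function $f$ does not vanish identically on the closed fiber. So $n \ge 1$, and the closed fiber of $\{f=0\}$ maps into a hypersurface of $\A^n_{\Lambda/\pi}$. A substitution $x_i \mapsto x_i + x_n^{N_i}$ for $i<n$ makes this hypersurface finite over $\A^{n-1}_{\Lambda/\pi}$.

Now $T \times_{\A^{n-1}_\Lambda} Y$ is \'etale over $\A^1_T$, and the graph $\Delta$ of $T \to Y$ is a section of it over $T$. After a translation, $\Delta$ lies over the zero section of $\A^1_T$. Let $X$ be the henselization at the closed point of $\Delta$, let $q: X \to Y$ be the projection, and put $Z = \{q^*f = 0\}$. By our choice of coordinates, $(T,X,Z)$ is a chart centered at the origin.

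The group schemes on $X$ pulled back from $Y$ and from $T$ agree on $\Delta$. The scheme of isomorphisms between them is smooth \cite[Expos\'e XXIV, 1.9]{SGA3}, so this identification extends to $X$. By Corollary \ref{cor F}, we may then write $q^*g = g_1g_2$ with $g_1 \in G(\A^1_T \setminus Z)$ and $g_2 \in G(X)$. The section $1$ misses $Z$, and so does the generic point of $\Delta$. Restricting to that point gives
\[
g = \big(g_1(0)\,g_1(1)^{-1}\big)\cdot\big(g_1(1)\,g_2|_\Delta\big) \in RG(K)\,G(R).
\]
This proves \eqref{eq surjective}.

Let $j$ be the inclusion of the generic point of an irreducible smooth $S$-scheme. By \eqref{eq generic} and \eqref{eq surjective}, the map $W \to j_*j^*W$ on the small Nisnevich site is bijective on stalks. So $W$ is birational. A $W$-torsor $E$ is locally isomorphic to $W$, so $E = j_*j^*E$ as well. Since $E$ has a section at the generic point, it is trivial.
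\end{proof}

\section{Strong \texorpdfstring{$\A^1$}{A1}-invariance for reductive group schemes}
\label{section reductive}

We pass from simply connected to reductive group schemes by means of a central extension by a quasi-trivial torus, that is, by a Weil restriction of $\Gm$ along a finite \'etale map.

\begin{lemma}
\label{lem tori}
Let $T$ be a regular henselian local scheme and let $Q$ be a $T$-torus. Then $H^1(\A^1_T,Q) = 0$. If $Q$ is quasi-trivial, then also $H^2(\A^1_T,Q) = 0$.
\end{lemma}
\begin{proof}
Let $T' \to T$ be a connected finite Galois cover splitting $Q$. We have ${\rm Pic}(\A^1_{T'}) = 0$ and $Q(\A^1_{T'}) = Q(T')$. By Galois descent, every \'etale $Q$-torsor on $\A^1_T$ is constant. A Nisnevich locally trivial one is trivial on the zero section, and hence trivial. Direct image along a finite morphism is exact in the Nisnevich topology, so the second assertion reduces to $Q = \Gm$. On a regular scheme, $\Gm$ has an acyclic resolution of length one, by rational functions and Weil divisors.
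\end{proof}

\begin{theorem}
\label{thm reductive}
Let $G$ be a reductive $S$-group scheme, and let $\cR \subset \Gsc$ be the subsheaf of Section \ref{section sc}. Then $\pia(G) = G/\rho(\cR)$, and this sheaf is $\A^1$-invariant. It is strongly $\A^1$-invariant if $S$ admits a regular morphism to a regular scheme of dimension at most $1$, or if the generic fibers of $G$ are quasi-split.
\end{theorem}
\begin{proof}
The kernel $\nu$ of the central isogeny $\Gsc \times {\rm rad}(G) \to G$ is finite of multiplicative type, so it embeds in a quasi-trivial torus $P$. Form the reductive group scheme
\[
\widetilde G = (\Gsc \times {\rm rad}(G) \times P)/\nu.
\]
It is a central extension of $G$ by $P$. This remains so for Nisnevich sheaves, since \'etale $P$-torsors over local rings are trivial. Moreover, $\Gsc$ is a closed normal subgroup scheme of $\widetilde G$, and the quotient group scheme is a torus $Q$. Let $I \subset Q$ be the Nisnevich image of $\widetilde G$. The subsheaf $\cR$ is stable under automorphisms of $\Gsc$, so it is normal in $\widetilde G$. Put
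\[
W = \Gsc/\cR, \qquad \widetilde A = \widetilde G/\cR, \qquad A = G/\rho(\cR), \qquad \overline P = P/(P \cap \cR).
\]
We have two exact sequences of sheaves, of which the second is central:
\begin{equation}
\label{eq sequences}
1 \to W \to \widetilde A \to I \to 1, \qquad\qquad 1 \to \overline P \to \widetilde A \to A \to 1.
\end{equation}
Below, $T$ denotes an arbitrary essentially smooth henselian local scheme.

\emph{Step 1: $I$ is $\A^1$-invariant and $H^1(\A^1_T,I) = 0$.} The first assertion holds because $I$ is a subsheaf of $Q$. For the second, we show that $Q/I$ is $\A^1$-invariant.

A section of $Q$ on $T$ lies in $I$ precisely when its fiber in $\widetilde G$, which is an \'etale $\Gsc$-torsor, is trivial. A generically trivial torsor under a reductive group over a discrete valuation ring is trivial (Nisnevich; see \cite[Theorem 1]{Guo}). By induction along a regular system of parameters, a generically trivial torsor over $T$ is then trivial at the closed point, and hence on $T$. So sections of $Q/I$ are determined at generic points. Let $K$ be the function field of a smooth $S$-scheme. The restriction of $I$ to $Sm_K$ is an $\A^1$-invariant quotient of $\widetilde G_K$, so $H^1(\A^1_K,I) = 0$ by Theorem \ref{thm main}. Hence $(Q/I)(\A^1_K)$ is the image of $Q(\A^1_K) = Q(K)$. Together, these two facts show that $Q/I$ is $\A^1$-invariant.

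It follows that $Q(T) \to (Q/I)(T) = (Q/I)(\A^1_T)$ is surjective. So $H^1(\A^1_T,I)$ injects into $H^1(\A^1_T,Q)$, which vanishes by Lemma \ref{lem tori}.

\emph{Step 2: $H^i(\A^1_T,\overline P) = 0$ for $i=1,2$.} The group scheme $P \cap \Gsc = \ker\rho$ is finite. Since smooth $S$-schemes are normal, it is a birational sheaf. By \eqref{eq generic}, so is $P \cap \cR$. An abelian birational sheaf is a direct image from the generic points, and so has no higher Nisnevich cohomology. The assertion now follows from Lemma \ref{lem tori}.

\emph{Step 3: conclusion.} By Corollary \ref{cor W}, Step 1 and the first sequence in \eqref{eq sequences}, the sheaf $\widetilde A$ is $\A^1$-invariant. By Step 2, the map $\widetilde A(T) = \widetilde A(\A^1_T) \to A(\A^1_T)$ is surjective. Thus $A(T) = A(\A^1_T)$ for all $T$, and $A$ is $\A^1$-invariant. Consequently, $G \to A$ factors through $\pia(G)$. Conversely, $\rho(\cR)$ maps trivially to $\pia(G)$, by Corollary \ref{cor W} and functoriality. Hence $\pia(G) = A$.

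Finally, assume one of the two additional hypotheses. Since $H^2(\A^1_T,\overline P) = 0$, every $A$-torsor on $\A^1_T$ lifts to an $\widetilde A$-torsor. Since $H^1(\A^1_T,I) = 0$, the latter is induced from a $W$-torsor, which is trivial by Theorem \ref{thm birational}. By Lemma \ref{lem local}, the sheaf $A$ is strongly $\A^1$-invariant.
\end{proof}

\end{document}
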